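\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{H}}
\newcommand{\RU}{\underline{\R}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Om}{\Omega^\bullet}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The de Rham cohomology of function algebras]{The de Rham cohomology of function algebras\\ that need not be soft}
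\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra of real functions on a set $X$ in which every function $a\geq 1$ is invertible, and let $X_A$ be the compactification of $X$ determined by $A$. We prove that the algebraic de Rham cohomology of $A$ splits as $\HS^n(\Om_A)\cong\HS^n(X_A,\R)\oplus V$ for $n\geq1$, naturally for $n\geq3$. Both bounds are sharp. Such a splitting was known for soft function algebras on compact spaces. Ours applies to regular, Nash and real analytic functions, and has an analogue for all commutative Banach algebras. In particular, every cohomology class of positive degree on a real algebraic set is represented by a closed rational form with no poles on that set. For soft algebras we remove the compactness assumption. We also show that, for $n\geq2$ and $X$ compact, continuum many copies of $\HS^n(X,\R)$ split off $\HS^n(\Om_{C(X)})$ naturally.
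\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebras in this paper are commutative and unital, over $\R$ or $\CC$. We write $\Om_A$ for the dg-algebra of algebraic (K\"ahler) differential forms of $A$ over the ground field, and $\HS^*(X)$ for the sheaf cohomology of a space $X$ with real coefficients. A \emph{function algebra} on a set $X$ is a subalgebra of $\R^X$. We ask how much of the cohomology of $X$ is contained in $\HS^*(\Om_A)$.

Baskov \cite{B1} answered this question when $X$ is a compact Hausdorff space and $A$ is \emph{soft}, that is, $A=\FC(X)$ for a soft sheaf of algebras $\FC$ of continuous functions. He constructed natural maps
$$\HS^*(X)\xrightarrow{\ \Lambda\ }\HS^*(\Om_A)\xrightarrow{\ \Psi\ }\HS^*(X)$$
with $\Psi\circ\Lambda=\Id$, and later proved that they are multiplicative \cite{B2}. For smooth functions and even degrees, surjectivity onto $\HS^*(X)$ is an earlier result of G\'omez (see \cite[Section~1]{B1}). The map $\Lambda$ is built from finite partitions of unity. It is therefore not available for regular, Nash or real analytic functions.

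We show that a splitting exists without softness and without compactness. Say that a function algebra $A$ has \emph{bounded inversion} if $1/a\in A$ whenever $a\in A$ and $a\geq1$. This holds for continuous, smooth, real analytic, Nash and regular functions. Any function algebra $A$ determines a compactification $X_A$ of $X$ and a natural map
$$\Psi_A:\HS^*(\Om_A)\to\HS^*(X_A)$$
(see Section~\ref{sec:psi}). If $X$ is compact Hausdorff and $A\subset C(X)$ separates points, then $X_A=X$ and $\Psi_A$ is Baskov's map. For regular functions on a real algebraic set $X$, compact or not, $\HS^*(X_A)=\HS^*(X)$.

Our main result (see Theorem~\ref{thm:main}) is the following. \emph{For every function algebra $A$ with bounded inversion, $\Psi_A$ is surjective in degrees $n\geq1$ and has a natural section in degrees $n\geq 3$.} Thus
$$\HS^n(\Om_A)\cong\HS^n(X_A)\oplus\ker\Psi_A,\qquad n\geq1.$$
The statement is sharp (see Section~\ref{sec:sharp}). Surjectivity fails in degree $0$, there is no natural section in degrees $1$ and $2$, and in general there is no multiplicative section. The splitting also holds for every commutative complex Banach algebra, with the maximal ideal space in place of $X_A$ (see Theorem~\ref{thm:normed}).

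Here is a consequence (see Corollary~\ref{cor:rational}). \emph{If $S\subset\R^m$ is compact, or closed and semialgebraic, then every class in $\HS^n(S)$, $n\geq1$, is represented by a closed rational form on $\R^m$ without poles on $S$.} For instance, the solid angle form on the unit sphere in $\R^3$ is usually extended to a closed form by means of a square root, but a non-zero multiple of its class is represented by
$$\frac{2x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy}{x^2+y^4+z^4}.$$
So in positive degrees the cohomology of a real algebraic set comes from a small enough affine complexification. For projective complexifications this is false, as $\R P^1\subset\CC P^1$ shows. Invariants of real varieties that are defined through complexifications are studied in \cite{Oz,Ban}.

Softness does not imply bounded inversion, as piecewise polynomial functions show. For soft algebras we strengthen the theorem of \cite{B1} in two ways. First, it holds on every paracompact Hausdorff space once $X$ is replaced by $X_A=\beta X$ (see Theorem~\ref{thm:soft}); this is a short deduction from \cite{B1,B2}. Second, we find how many copies of $\HS^n(X)$ split off naturally for soft algebras with bounded inversion on compact spaces, such as $C(X)$ and $C^\infty(M)$. There is one copy for $n\leq1$ and there are continuum many for $n\geq2$ (see Theorem~\ref{thm:copies}). We do not compute the whole of $\ker\Psi_A$.

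The main theorem is proved in two steps. For bounded functions we obtain closed forms from $K_1$ and $K_2$ (Section~\ref{sec:normed}). These forms are the classical Chern character forms, cf.\ Karoubi \cite{Ka}, and our comparison of $K_2$ with $\pi_1\SL$ refines Milnor's for Banach algebras \cite[\S7]{Mi}. Then we show that discarding the unbounded functions does not change $\HS^n(X_A)$ for $n\geq3$ (Section~\ref{sec:rho}). This rests on a phenomenon of the kind found by Banakh et al.\ \cite{BK}, who proved that the space of $\R$-places of $\R(x,y)$ has rational cohomological dimension $1$. In degree $1$ we eliminate square roots, in the spirit of Mah\'e \cite{Ma}.

\section{Preliminaries}

\subsection{Compact spaces}
We use the following facts on compact Hausdorff spaces \cite{Br}. Cohomology with constant coefficients turns inverse limits of spaces into colimits, and every class is pulled back from a finite polyhedron. We have $\HS^n(X,W)=\HS^n(X,\Z)\otimes W$ for a $\Q$-vector space $W$, and $\HS^1(X,\Z)=[X,S^1]$. Cohomology commutes with filtered colimits of sheaves. The next lemma is standard in cohomological dimension theory.

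\begin{lemma}\label{lem:dim}
Let $Z$ be a compact Hausdorff space such that $\HS^1(Z)\to\HS^1(F)$ is surjective for every closed $F\subset Z$. Then $\HS^i(Z,\GC)=0$ for all $i\geq2$ and all sheaves of real vector spaces $\GC$.
\end{lemma}

\begin{proof}
We first show by induction on $i\geq2$ that $\HS^i(F)=0$ for all closed $F$. For closed $F_1,F_2$ the map $\HS^{i-1}(F_1)\to\HS^{i-1}(F_1\cap F_2)$ is surjective, by assumption if $i=2$ and by induction if $i>2$. By Mayer--Vietoris, a class of degree $i$ that vanishes on $F_1$ and $F_2$ vanishes on $F_1\cup F_2$. Every class in $\HS^i(F)$ vanishes on the members of a finite closed cover, so it is zero.

The exact sequence of a pair now gives $\HS^i_c(L)=0$ for $i\geq2$ and $L$ locally closed. A sheaf generated by one local section is the extension by zero of some $\RU_L$. Every sheaf is a filtered union of iterated extensions of such sheaves.
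\end{proof}

\subsection{The maps $\Psi^\circ$ and $\Lambda$}
We need the following results of Baskov. His map $\Psi$ is denoted here by $\Psi^\circ$, and $C_X$ is the sheaf of continuous real functions.
\begin{enumerate}
\item[(P1)] For a topological space $X$ and a subalgebra $A\subset C(X)$ there is a homomorphism of graded algebras $\Psi^\circ:\HS^*(\Om_A)\to\HS^*(X)$, natural in $(X,A)$. See \cite[Section~6]{B1} and \cite{B2}.
\item[(P2)] For smooth functions on a manifold, $\Psi^\circ$ sends a closed algebraic form to the de Rham class of the associated smooth form. For polynomial functions on a real algebraic set, $\Psi^\circ$ is given on smooth singular cycles by integration. See \cite[Section~7]{B1}.
\item[(P3)] For a soft sheaf of $\R$-algebras $\FC$ on a compact Hausdorff space $X$, the algebra $\HS^*(\Om_{\FC(X)})$ is the hypercohomology of the sheafified de Rham complex $\Om_\FC$. The unit $\RU\to\Om_\FC$ induces a multiplicative map $\Lambda_\FC:\HS^*(X)\to\HS^*(\Om_{\FC(X)})$, natural in the ringed space. If $\FC\subset C_X$, then $\Psi^\circ\Lambda_\FC=\Id$, and the kernel of $d$ on $\FC$ is $\RU$. See \cite[Sections~3, 8, 10]{B1} and \cite{B2}.
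\end{enumerate}
By complexification, $\Psi^\circ:\HS^*(\Om_R)\to\HS^*(X,\CC)$ is defined for every complex algebra $R$ with a homomorphism to $C(X,\CC)$.

\subsection{The groups $SK_1$ and $K_2$}
We follow \cite{Mi}. The Steinberg group $\St(R)$ has generators $x_{ij}(a)$, where $i\neq j$ and $a\in R$, and relations
$$x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\neq k),$$
$$[x_{ij}(a),x_{kl}(b)]=1\quad(j\neq k,\ i\neq l).$$
Sending $x_{ij}(a)$ to the elementary matrix $e_{ij}(a)$ gives a homomorphism $\St(R)\to\SL(R)$ with central kernel $K_2(R)$ and cokernel $SK_1(R)$. Two units $a,b$ define a Steinberg symbol $\{a,b\}\in K_2(R)$, naturally in $R$. Let $\Sigma(R)$ be the subgroup generated by the symbols.

\begin{theorem}[Dennis--Stein \cite{DS}]\label{thm:DS}
If $R$ is a commutative local ring, then $K_2(R)=\Sigma(R)$.
\end{theorem}

A \emph{word} is a formal product $w=x_{i_1j_1}(a_1)\cdots x_{i_kj_k}(a_k)$. The word $w^{-1}$ is obtained by reversing the order and negating the entries. A word defines a polynomial path starting at $1$,
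$$\gamma_w(t):=e_{i_1j_1}(ta_1)\cdots e_{i_kj_k}(ta_k)\in\SL(R[t]).$$

\subsection{The topological Chern character}
For a normed algebra $R$ put $\pi_j\SL(R):=\varinjlim_r\pi_j\SL_r(R)$, and similarly for $\GL$. For odd $n$ and an invertible matrix $g$, consider the closed form
$$\omega_n(g):=\operatorname{tr}\big((g^{-1}dg)^n\big).$$
Let $X$ be compact Hausdorff. For $g:X\to\SL_r(\CC)$ and odd $n$ put $\tau_n(g):=g^*[\omega_n]\in\HS^n(X,\CC)$. A loop in $\SL_r(C(X,\CC))$ is a map $\gamma:S^1\times X\to\SL_r(\CC)$. For even $n$ let $\tau_n(\gamma)\in\HS^n(X,\CC)$ be the integral of $\gamma^*[\omega_{n+1}]$ over $S^1$.

Up to non-zero constants, the classes $[\omega_n]$ are the components of the Chern character isomorphism $K^{-1}(-)\otimes\CC\cong\HS^{\mathrm{odd}}(-,\CC)$, and the determinant accounts for $\HS^1$. Applying this to $X$ and $S^1\times X$, we see that the $\tau_n$ give isomorphisms
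\begin{equation}\label{eq:chern}
\begin{split}
\pi_0\SL(C(X,\CC))\otimes\CC&\cong\bigoplus_{n=3,5,\dots}\HS^n(X,\CC),\\
\pi_1\SL(C(X,\CC))\otimes\CC&\cong\bigoplus_{n=2,4,\dots}\HS^n(X,\CC).
\end{split}
\end{equation}

\section{The map $\Psi_A:\HS^*(\Om_A)\to\HS^*(X_A)$}\label{sec:psi}

\subsection{The space $X_A$}
Let $A$ and $A'$ be function algebras on $X$ and $X'$. A \emph{morphism} $(X,A)\to(X',A')$ is a map $f:X\to X'$ with $f^*A'\subset A$. Naturality for function algebras refers to these morphisms.

\begin{definition}
The space $X_A$ is the closure of the image of the evaluation map $X\to[-\infty,\infty]^A$.
\end{definition}

It is a compact Hausdorff space, functorial in $(X,A)$. Each $a\in A$ extends to a continuous function $X_A\to[-\infty,\infty]$, denoted by the same letter, and these functions separate points.

Suppose $A\subset C(X)$. If $X$ is compact Hausdorff and $A$ separates points, then $X_A=X$. Suppose instead that $X$ is paracompact Hausdorff and that for any two disjoint closed sets some $a\in A$ is $\leq0$ on the first and $\geq1$ on the second. Then the surjection $\beta X\to X_A$ from the Stone--\v Cech compactification is injective, because distinct points of $\beta X$ have disjoint closed neighbourhoods. So $X_A=\beta X$. This applies to soft algebras.

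The next lemma is known in the language of real spectra, cf.\ \cite[Chapter~7]{BCR}. We give a direct proof.

\begin{lemma}\label{lem:semialg}
Let $S\subset\R^m$ be a closed semialgebraic set, $P$ the algebra of polynomial functions on $S$, and $\tilde S:=S_P$.
\begin{enumerate}
\item Every continuous semialgebraic function on $S$ extends to a continuous function $\tilde S\to[-\infty,\infty]$. Hence $S_A=\tilde S$ for every algebra $A\supset P$ of such functions.
\item The restriction $\HS^*(\tilde S)\to\HS^*(S)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A function $\varphi$ extends if, for all $c<c'$, the sets $\{\varphi\leq c\}$ and $\{\varphi\geq c'\}$ have disjoint closures in $\tilde S$. So take disjoint closed semialgebraic sets $F,F'\subset S$. By the finiteness theorem \cite[\S2.7]{BCR}, $F$ is a finite union of sets $\{f_1\geq0,\dots,f_k\geq0\}$ with $f_i\in P$, and we may assume that it is one of them. The function $\max_i(-f_i)$ is positive on $F'$, so its reciprocal is bounded on $F'$ by a positive polynomial $q$ \cite[\S2.6]{BCR}. Now $\min_i(qf_i)$ extends continuously to $\tilde S$, is $\geq0$ on $F$, and is $\leq-1$ on $F'$.

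(2) Take a finite family of bounded continuous semialgebraic functions on $S$ that includes the functions $x_i/(1+|x_i|)$. It embeds $S$ as a dense open subset of a compact semialgebraic set $T$. By (1), $\tilde S$ is the inverse limit of these sets $T$. It suffices to enlarge any family so that $S\hookrightarrow T$ becomes a homotopy equivalence.

Triangulate $T$ semialgebraically so that $D:=T\setminus S$ is a full subcomplex \cite[\S9.2]{BCR}. Let $E$ be the subcomplex spanned by the other vertices. Dropping the barycentric coordinates that belong to $D$ and rescaling the rest gives a continuous semialgebraic map $c:S\to E$. Add its coordinates to the family. This replaces $T$ by the closure $T'$ of the graph of $c$. For $(x,y)\in T'$ the points $x$ and $y$ lie in a common simplex. The homotopy $(x,y)\mapsto((1-t)x+ty,y)$ preserves the graph, hence also $T'$, and deformation retracts both onto the diagonal of $E$.
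\end{proof}

\subsection{The construction of $\Psi_A$}
Let $A$ be any function algebra on $X$. A finitely generated subalgebra $B\subset A$ is the algebra of polynomial functions on the real algebraic set $S=\operatorname{Hom}(B,\R)$, and evaluation is a morphism $(X,A)\to(S,B)$. By Lemma~\ref{lem:semialg} we get a map
$$\HS^*(\Om_B)\xrightarrow{\Psi^\circ}\HS^*(S)\cong\HS^*(\tilde S)\to\HS^*(X_A).$$
Each arrow is natural. The colimit over $B$ is therefore a natural map
$$\Psi_A:\HS^*(\Om_A)\to\HS^*(X_A).$$
If $A\subset C(X)$, then by (P1) the composition of $\Psi_A$ with $\HS^*(X_A)\to\HS^*(X)$ is $\Psi^\circ$. In particular, $\Psi_A=\Psi^\circ$ when $X=X_A$.

\section{Splitting for normed algebras}\label{sec:normed}

\subsection{The maps $c_n$}
Let $R$ be a complex algebra. A form $\eta\in\Om_{R[t]}$ can be written uniquely as $\eta_0+dt\wedge\eta_1$ with $\eta_0,\eta_1\in\Om_R[t]$. Put $I\eta:=\int_0^1\eta_1\,dt$. Then
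\begin{equation}\label{eq:homotopy}
dI\eta+Id\eta=\eta_0(1)-\eta_0(0).
\end{equation}
In particular, the evaluations at $0$ and $1$ agree on $\HS^*(\Om_{R[t]})$.

\begin{lemma}\label{lem:c}
The formulas
$$c_n(g):=[\omega_n(g)]\quad(n\text{ odd}),\qquad c_n(w):=[I\omega_{n+1}(\gamma_w)]\quad(n\text{ even})$$
define natural homomorphisms $SK_1(R)\to\HS^n(\Om_R)$ and $K_2(R)\to\HS^n(\Om_R)$, respectively. For even $n\geq4$ the map $c_n$ vanishes on $\Sigma(R)$.
\end{lemma}

\begin{proof}
Let $n$ be odd. Applying \eqref{eq:homotopy} to $\omega_n(e_{ij}(ta)g)$ shows that $c_n$ is well defined on $SK_1(R)$. It is additive for block sums, and block sum induces the group law of $SK_1(R)$.

Let $n$ be even. Call $\gamma\in\SL(R[t])$ a loop if $\gamma(0)=\gamma(1)=1$. For a loop, $I\omega_{n+1}(\gamma)$ is closed by \eqref{eq:homotopy}. Call two loops homotopic if they are the values at $u=0$ and $u=1$ of a loop over $R[u]$. Homotopic loops give the same class. The null-homotopic loops form a normal subgroup of the group of polynomial paths starting at $1$. Modulo this subgroup the paths $e_{ij}(ta)$ satisfy the Steinberg relations, because $e_{ik}((t^2-t)ab)$ is null-homotopic. So $c_n$ is well defined on $K_2(R)$.

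Choose $p\in\SL_{2r}(\CC[u])$ with $p(0)=1$ and $p(1)=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For loops $\gamma,\gamma'$ of size $r$, the loop $(\gamma\oplus1)\,p\,(\gamma'\oplus1)\,p^{-1}$ is a homotopy from $\gamma\gamma'$ to $\gamma\oplus\gamma'$. Hence $c_n$ is additive.

Finally, every symbol comes from the algebra $\CC[x^{\pm1},y^{\pm1}]$, which has no non-zero forms of degree greater than $2$.
\end{proof}

\subsection{Comparing $K_2(R)$ and $\pi_1\SL(R)$}
A \emph{normed $Q$-algebra} is a complex normed algebra in which all elements sufficiently close to $1$ are invertible. It need not be complete.

Fix $r\geq2$ and let $\OC$ be the local ring of the complex variety $\SL_r$ at the identity. Since $\OC$ is local, the generic matrix in $\SL_r(\OC)$ is the image of a word $s$ with entries in $\OC$ and indices at most $r$. We replace $s$ by $s\cdot s(1)^{-1}$, where $s(1)$ is the word over $\CC$ obtained by evaluation at the identity. The entries of $s$ have a common denominator $f$ with $f(1)=1$. So for any complex algebra $R$ and any $g\in\SL_r(R)$ with $f(g)$ invertible, we obtain a word $s(g)$ over $R$, and
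\begin{equation}\label{eq:s}
\gamma_{s(g)}(1)=g,\qquad\gamma_{s(1)}(t)\equiv1,\qquad s(1)=1\text{ in }\St(R).
\end{equation}
If $R$ is a normed $Q$-algebra, then $s(g)$ is defined for $g$ near $1$, and its entries depend continuously on $g$.

Let $\Pi(R)$ be the colimit over $r$ of the groups of continuous paths in $\SL_r(R)$ starting at $1$, modulo homotopy with fixed ends. As in the proof of Lemma~\ref{lem:c}, the rule $w\mapsto\gamma_w$ defines a homomorphism $\kappa:\St(R)\to\Pi(R)$.

\begin{lemma}\label{lem:kappa}
For a normed $Q$-algebra $R$ the map $\kappa$ is surjective and $\ker\kappa\subset\Sigma(R)$. Consequently $SK_1(R)=\pi_0\SL(R)$, and $\kappa$ maps $K_2(R)$ onto $\pi_1\SL(R)$.
\end{lemma}

\begin{proof}
A path $\gamma$ starting at $1$ is the pointwise product of the paths
$$\delta_k(u):=\gamma\big(\tfrac{k-1}{N}u\big)^{-1}\gamma\big(\tfrac kNu\big),\qquad k=1,\dots,N.$$
For large $N$ they stay in the domain of $s$. By \eqref{eq:s}, the square $(u,t)\mapsto\gamma_{s(\delta_k(u))}(t)$ shows that $\delta_k$ is homotopic to $\gamma_{s(\delta_k(1))}$. So $\kappa$ is surjective.

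Next we claim that in $\St(R)/\Sigma(R)$
\begin{equation}\label{eq:local}
s(g)s(h)=s(gh),\qquad s(e_{ij}(a))=x_{ij}(a)
\end{equation}
for all $g,h\in\SL_r(R)$ near $1$, all $i,j\leq r$ and all $a\in R$ near $0$. For the generic pair of matrices, $s(g)s(h)s(gh)^{-1}$ lies in $K_2$ of the local ring of $\SL_r\times\SL_r$ at $(1,1)$. By Theorem~\ref{thm:DS} it is a product of symbols. The functor $\St$ commutes with filtered colimits, so this equality already holds over $\CC[\SL_r\times\SL_r][1/F]$ for some $F$ with $F(1,1)=1$. For $g,h$ near $1$ the element $F(g,h)\in R$ is invertible, and the equality specializes to $R$. The second identity follows in the same way from the local ring of the affine line at $0$.

For a path $\gamma$ in $\SL_r(R)$ and a sufficiently fine partition $0=t_0<\dots<t_N=1$ put
$$\hat s(\gamma):=\prod_{k=1}^Ns\big(\gamma(t_{k-1})^{-1}\gamma(t_k)\big)\in\St(R)/\Sigma(R).$$
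By \eqref{eq:local}, refining the partition does not change the product. Cutting a homotopy into small squares shows in the same way that $\hat s$ is invariant under homotopies with fixed ends. It is also invariant under left translation and multiplicative under concatenation. By \eqref{eq:local}, its value on $t\mapsto e_{ij}(ta)$ is $x_{ij}(a)$. The path $\gamma_w$ is homotopic to the concatenation of left translates of such paths, one for each letter of $w$. Hence $\hat s(\gamma_w)=w$. If $\kappa(w)=1$, then $\gamma_w$ is null-homotopic in $\SL_r(R)$ for some $r$, and so $w\in\Sigma(R)$.
\end{proof}

\subsection{The splitting}

\begin{lemma}\label{lem:compat}
Let $X$ be compact Hausdorff and $R=C(X,\CC)$. Then $\Psi^\circ c_n(g)=\tau_n(g)$ for odd $n$ and $g\in\SL(R)$, and $\Psi^\circ c_n(w)=\tau_n(\gamma_w)$ for even $n$ and $w\in K_2(R)$.
\end{lemma}

\begin{proof}
For matrices and words whose entries are smooth functions on a manifold, both formulas follow from (P2), since $I$ is integration along the fibre. We reduce to this case by naturality.

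A matrix $g$ is pulled back from the manifold $\SL_r(\CC)$. Let $w$ be a word with entries $a_1,\dots,a_k$ and indices at most $r$ that represents an element of $K_2(R)$. Replace its entries by the coordinates of $z\in\CC^k$. We get a word $w(z)$ with image $g(z)\in\SL_r(\CC)$. On the open set $M:=\{z:f(g(z))\neq0\}$, the word $w(z)\,s(g(z))^{-1}$ represents an element of $K_2(C^\infty(M,\CC))$. The map $a=(a_1,\dots,a_k)$ satisfies $g\circ a=1$, so it sends $X$ to $M$. It pulls this element back to $w\,s(1)^{-1}=w$.
\end{proof}

\begin{theorem}\label{thm:normed}
Let $R$ be a normed $Q$-algebra, for example a Banach algebra, and let $X$ be the maximal ideal space of its completion $\bar R$. Then
$$\Psi^\circ:\HS^n(\Om_R)\to\HS^n(X,\CC)$$
is surjective for $n\geq1$. For $n\geq3$ it has a linear section that is natural with respect to continuous homomorphisms.
\end{theorem}

\begin{proof}
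Suppose $a\in R$ is invertible in $\bar R$. Then $ab$ is close to $1$ for some $b\in R$, so $a$ is invertible in $R$. Hence $\GL_r(R)$ is the intersection of the open set $\GL_r(\bar R)$ with the dense linear subspace of matrices over $R$. By piecewise linear approximation of maps and homotopies, $\pi_j\GL(R)\cong\pi_j\GL(\bar R)$. The Gelfand transform induces isomorphisms $\pi_j\GL(\bar R)\cong\pi_j\GL(C(X,\CC))$ by the theorem of Novodvorskii and Taylor \cite{No,Ta}. (In the proof of Theorem~\ref{thm:main} we have $\bar R=C(X,\CC)$, and this result is not needed.) The spaces $\GL_1$ and $\SL$ are natural retracts of $\GL$: take the determinant, or divide the first row by it. So the same isomorphisms hold for $\GL_1$ and $\SL$, and \eqref{eq:chern} holds with $R$ in place of $C(X,\CC)$.

For $n=1$, every class in $\HS^1(X,\Z)$ is the homotopy class of a unit $a\in R$. By (P1) and (P2), $\Psi^\circ[da/a]$ is $2\pi i$ times this class.

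For $n\geq2$, surjectivity follows from \eqref{eq:chern} and Lemmas~\ref{lem:kappa} and~\ref{lem:compat}.

Let $n\geq3$. Put $j=0$ if $n$ is odd and $j=1$ if $n$ is even. By Lemmas~\ref{lem:c} and~\ref{lem:kappa}, $c_n$ factors through $\pi_j\SL(R)$. Consider the composition
$$\HS^n(X,\CC)\hookrightarrow\pi_j\SL(R)\otimes\CC\xrightarrow{c_n}\HS^n(\Om_R),$$
where the first map is the inclusion of a summand in \eqref{eq:chern}. It is natural, and it is a section of $\Psi^\circ$ by Lemma~\ref{lem:compat}.
\end{proof}

\section{The map $\rho^*:\HS^*(X_{A_b})\to\HS^*(X_A)$}\label{sec:rho}

In this section $A$ is a function algebra with bounded inversion, $A_b\subset A$ is the subalgebra of bounded functions, and $Y:=X_{A_b}$. The inclusion induces a continuous surjection $\rho:X_A\to Y$. By the Stone--Weierstrass theorem, $A_b$ is dense in $C(Y)$. For example, for the regular functions on $\R$ the map $\rho$ is the projection $[-\infty,\infty]\to\R P^1$.

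\subsection{The sets $Z_u$}
For $u\in A$ define a closed subset of $Y$ by
$$Z_u:=\rho(\{u\geq1\})\cap\rho(\{u\leq-1\}).$$

\begin{lemma}\label{lem:Z}
We have $\HS^i(Z_u,\GC)=0$ for all $i\geq2$ and all sheaves of real vector spaces $\GC$ on $Z_u$.
\end{lemma}

\begin{proof}
Take $g\in A_b\otimes\CC$ and put
$$v:=u|g|^2,\qquad e:=\frac1{1+v^2},\qquad e_0:=\frac1{1+u^2},\qquad h:=u^2g^3\bar g\,e.$$
On $X$ we have
\begin{equation}\label{eq:ident}
\begin{gathered}
(ve)^2=e(1-e),\qquad|h|=1-e,\qquad|g|^2h=g^2(1-e),\\
e\big(e_0+(1-e_0)|g|^4\big)=e_0.
\end{gathered}
\end{equation}
The functions $e$, $e_0$, $ve$ and $h$ lie in $A_b\otimes\CC$, so these identities hold on $Y$.

The function $ve$ is $\geq0$ where $u>0$ and $\leq0$ where $u<0$. By continuity it vanishes on $Z_u$. Hence $e$ takes only the values $0$ and $1$ on $Z_u$. The case $g=1$ shows the same for $e_0$. Since $e_0\leq1/2$ on $Z_u$, we get $e_0=0$ there. Now \eqref{eq:ident} shows that $|e+h|=1$ on $Z_u$. It also shows that $e=0$ and $e+h=g^2/|g|^2$ at the points of $Z_u$ where $g\neq0$.

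Let $F\subset Z_u$ be closed and let $\varphi:F\to S^1$ be continuous. Choose $g$ with $|g-\varphi|<1$ on $F$. Then the restriction of $e+h:Z_u\to S^1$ to $F$ is homotopic to $\varphi^2$. So $\HS^1(Z_u)\to\HS^1(F)$ is surjective, and Lemma~\ref{lem:dim} applies.
\end{proof}

\begin{proposition}\label{prp:rho}
The map $\rho^*:\HS^n(Y)\to\HS^n(X_A)$ is surjective for $n\geq2$ and bijective for $n\geq3$.
\end{proposition}

\begin{proof}
For $u\in A$ let $O_u\subset Y$ be the open set where $1/(1+u^2)<1/2$. On $\rho^{-1}(O_u)$ we have $|u|>1$, so the sign of $u$ is a section $\varepsilon_u$ of $\rho_*\RU$ over $O_u$. The set $O_u\setminus Z_u$ is the disjoint union of its intersections with the closed sets $\rho(\{u\geq1\})$ and $\rho(\{u\leq-1\})$. Hence over $O_u\setminus Z_u$ the section $\varepsilon_u$ lies in the subsheaf $\RU\subset\rho_*\RU$.

Let $p\neq q$ lie in a fibre $\rho^{-1}(y)$, and take $u\in A$ with $u(p)\neq u(q)$. The functions $1/(1+u^2)$ and $u/(1+u^2)$ belong to $A_b$, so each has the same value at $p$ and $q$. This forces $\{u(p),u(q)\}=\{-\infty,\infty\}$. So $y\in O_u$, and $\varepsilon_u$ separates $p$ from $q$. Therefore the fibre is totally disconnected, and every locally constant function on it is a polynomial in finitely many $\varepsilon_u$ with $y\in O_u$.

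By proper base change, the higher direct images of $\RU$ vanish, so $\HS^*(X_A)=\HS^*(Y,\rho_*\RU)$. Moreover, every germ of $\GC:=\rho_*\RU/\RU$ is represented by a section supported in a finite union $Z$ of sets $Z_u$. So $\GC$ is the filtered union of its subsheaves of sections supported in such sets $Z$. A sheaf supported in $Z_{u_1}\cup\dots\cup Z_{u_k}$ maps onto its restriction to $Z_{u_1}$, with kernel supported in $Z_{u_2}\cup\dots\cup Z_{u_k}$. By Lemma~\ref{lem:Z} and induction, it has no cohomology in degrees $\geq2$. Hence $\HS^i(Y,\GC)=0$ for $i\geq2$. The exact sequence
$$\HS^{n-1}(Y,\GC)\to\HS^n(Y)\xrightarrow{\rho^*}\HS^n(X_A)\to\HS^n(Y,\GC)$$
completes the proof.
\end{proof}

\subsection{Degree one}

\begin{proposition}\label{prp:rho1}
The map $\rho^*:\HS^1(Y)\to\HS^1(X_A)$ is surjective.
\end{proposition}

\begin{proof}
Take a continuous map $\varphi:X_A\to S^1$. The functions $u/\sqrt{1+u^2}$, $u\in A$, are continuous on $X_A$ and separate points. So $\varphi$ differs by less than $1/2$ from a complex polynomial $Q$ in finitely many of them, say those given by $u_1,\dots,u_k$. On $\R^k$ put
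$$y_j:=\sqrt{1+z_j^2},\qquad\psi(z):=Q(z_1/y_1,\dots,z_k/y_k),\qquad S:=\{|\psi|\geq1/2\}.$$
The set $S$ is closed and semialgebraic, and $u=(u_1,\dots,u_k)$ induces a map $X_A\to\tilde S$. By Lemma~\ref{lem:semialg}, $\psi/|\psi|$ extends to $\tilde S$. Its pullback to $X_A$ is homotopic to $\varphi$.

For large $N$ the function $g:=4(y_1\cdots y_k)^N\psi$ is a polynomial in $z,y_1,\dots,y_k$, and $|g|\geq2$ on $S$. We remove the square roots one at a time. Suppose $g=p+iq$, where $p,q$ are real polynomials in $z,y_1,\dots,y_l$, and $|g|\geq2$ on $S$. Put
$$G:=(p+iq)(p+iy_lq)+1.$$
Since $y_l\geq1$, we have $|G|\geq3$ on $S$, and $G$ is homotopic to $g^2$ as a map $S\to\CC^\times$. Let $G^-,p^-,q^-$ be obtained by substituting $-y_l$ for $y_l$. Then
$$\operatorname{Re}G^-=(p^-)^2+y_l(q^-)^2+1\geq1.$$
So $|GG^-|\geq3$ on $S$, and $GG^-$ is also homotopic to $g^2$. It is even in $y_l$, and hence is a polynomial in $z,y_1,\dots,y_{l-1}$.

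After $k$ steps we reach a polynomial $g_0\in\CC[z]$ with $|g_0|\geq2$ on $S$ that is homotopic to $\psi^{2^k}$. By Lemma~\ref{lem:semialg}, $[g_0^2/|g_0|^2]=2^{k+1}[\psi/|\psi|]$ in $\HS^1(\tilde S)$. The function $g_0(u)^2/|g_0(u)|^2$ lies in $A_b\otimes\CC$. It defines a map $Y\to S^1$ whose class pulls back to $2^{k+1}[\varphi]$.
\end{proof}

\section{Splitting for algebras with bounded inversion}

\begin{theorem}\label{thm:main}
Let $A$ be a function algebra with bounded inversion on a set $X$. Then
$$\Psi_A:\HS^n(\Om_A)\to\HS^n(X_A)$$
is surjective for $n\geq1$. For $n\geq3$ it has a linear section $\sigma_A$, natural in $(X,A)$.
\end{theorem}

\begin{proof}
Put $Y:=X_{A_b}$ and give $R:=A_b\otimes\CC$ the supremum norm. If $a\in R$ has no zeros on $Y$, then $|a|^2$ is bounded below by a positive constant, so $a^{-1}=\bar a/|a|^2\in R$. Thus $R$ is a normed $Q$-algebra with completion $C(Y,\CC)$. The map $\Psi^\circ$ for $R$ is the complexification of $\Psi_{A_b}$. By Theorem~\ref{thm:normed}, $\Psi_{A_b}$ is surjective for $n\geq1$. For $n\geq3$ the real part of the section in that theorem is a natural section $\sigma'$ of $\Psi_{A_b}$.

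Let $i:A_b\hookrightarrow A$ be the inclusion. By naturality, $\Psi_A\circ i_*=\rho^*\circ\Psi_{A_b}$. So $\Psi_A$ is surjective for $n\geq1$ by Propositions~\ref{prp:rho} and~\ref{prp:rho1}. For $n\geq3$ put
$$\sigma_A:=i_*\circ\sigma'\circ(\rho^*)^{-1}.$$
This is a section of $\Psi_A$. It is natural because morphisms preserve bounded functions.
\end{proof}

For a Zariski dense set $S\subset\R^m$, let $\RC(S)$ be the algebra of fractions $p/q$ of real polynomials such that $q$ has no zeros on $S$. It is a function algebra on $S$ with bounded inversion. The elements of $\Om_{\RC(S)}$ are the rational forms on $\R^m$ without poles on $S$.

\begin{corollary}\label{cor:rational}
Let $S\subset\R^m$ be a compact set or a closed semialgebraic set. Then every class in $\HS^n(S)$, $n\geq1$, is represented by a closed rational form on $\R^m$ without poles on $S$.
\end{corollary}

\begin{proof}
Adding a disjoint closed ball if necessary, we may assume that $S$ is Zariski dense. Put $A:=\RC(S)$. The restriction $\HS^n(S_A)\to\HS^n(S)$ is an isomorphism: in the compact case $S_A=S$, and otherwise Lemma~\ref{lem:semialg} applies. By Theorem~\ref{thm:main}, $\Psi^\circ:\HS^n(\Om_A)\to\HS^n(S)$ is surjective. By (P1) and (P2), it sends a closed form with denominator $q$ to the restriction of its de Rham class on $\{q\neq0\}$.
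\end{proof}

\section{Soft function algebras}

\subsection{Non-compact spaces}

\begin{theorem}\label{thm:soft}
Let $X$ be a paracompact Hausdorff space, $\FC\subset C_X$ a soft sheaf of algebras, and $A=\FC(X)$. Then $\Psi_A:\HS^*(\Om_A)\to\HS^*(\beta X)$ has a natural multiplicative section.
\end{theorem}

\begin{proof}
Let $j:X\hookrightarrow\beta X$ be the inclusion. We claim that $j_*\FC$ is soft. A section near a closed set $K\subset\beta X$ is defined near some closed neighbourhood $K'$ of $K$. Its restriction to $K'\cap X$ extends to a section of $\FC$ over $X$, which is the required global section.

The algebra of global sections of $j_*\FC$ is $A$. So (P3) gives a natural multiplicative map $\Lambda_{j_*\FC}:\HS^*(\beta X)\to\HS^*(\Om_A)$. Consider the morphisms of soft sheaves $j_*\FC\to j_*C_X\leftarrow C_{\beta X}$. Their global sections are function algebras on $X$, and all three have compactification $\beta X$. Since $\Lambda$ and $\Psi$ are natural, the endomorphism $\Psi\Lambda$ of $\HS^*(\beta X)$ is the same for the three sheaves. For $C_{\beta X}$ it is the identity by (P3).
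\end{proof}

\begin{remark}
One cannot replace $X_A$ by $X$ in Theorems~\ref{thm:main} and~\ref{thm:soft}. Take $X=\mathbb N\times S^n$, $n\geq1$, and any $A\subset C(X)$. A class that comes from $\HS^n(X_A,\Z)\otimes\R$ has periods in a finitely generated subgroup of $\R$. So $\Psi^\circ$ does not map onto $\HS^n(X)=\R^{\mathbb N}$.
\end{remark}

\subsection{The maps $L_\lambda$ and $\Xi$}
In the rest of this section $X$ is compact Hausdorff, $\FC\subset C_X$ is a soft sheaf of algebras, and $A=\FC(X)$ has bounded inversion.

Let $\PC\subset\FC$ be the sheaf of positive sections. It is a sheaf of groups under multiplication. Indeed, a germ of $\PC$ at $x$ comes from some $a\in A$. If $\varphi\in A$ vanishes near $x$ and equals $1$ on $a^{-1}(0)$, then $a/(a^2+\varphi^2)$ is inverse to $a$ near $x$. The sheaf $\PC$ is soft, since a section $a$ near a closed set extends as $\varphi^2a+(1-\varphi)^2$ for a suitable cut-off function $\varphi\in A$.

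Put $\QC:=\PC/\RU_{>0}$. The connecting map $\delta:\HS^{n-1}(X,\QC)\to\HS^n(X,\R_{>0})$ is an isomorphism for $n\geq2$. The rule $a\mapsto da/a$ is a morphism of complexes $d\log:\QC[-1]\to\Om_\FC$. For $\lambda\in\R\setminus\{0\}$ and $n\geq2$ we obtain from (P3) a natural additive map
$$L_\lambda:\HS^n(X,\Q)\xrightarrow{q\mapsto e^{q\lambda}}\HS^n(X,\R_{>0})\xrightarrow{\delta^{-1}}\HS^{n-1}(X,\QC)\xrightarrow{d\log}\HS^n(\Om_A).$$

We tell these maps apart by Hodge theory. For a finitely generated subalgebra $B\subset A$, consider the complex affine variety $T:=\operatorname{Hom}(B,\CC)$ and the evaluation map $\Gamma:X\to T$. Deligne's splitting of the mixed Hodge structure, $\HS^*(T,\CC)=\bigoplus_{a,b\geq0}I^{a,b}$, is functorial and compatible with products \cite[Chapters~3 and~5]{PS}. So the projection onto $I^{0,0}$ gives a natural ring homomorphism $p:\HS^*(T,\Q)\to\HS^*(T,\CC)$. Put $W:=\CC\otimes_\Q\CC$, regarded as a real vector space through the second factor. Consider the maps
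$$\HS^*(\Om_B)\xrightarrow{\Psi^\circ}\HS^*(T,\CC)=\HS^*(T,\Q)\otimes_\Q\CC\xrightarrow{\Gamma^*p\,\otimes\,\Id}\HS^*(X,\CC)\otimes_\Q\CC.$$
Their colimit over $B$ is a natural, multiplicative, $\R$-linear map
$$\Xi:\HS^*(\Om_A)\to\HS^*(X,\Q)\otimes_\Q W.$$

\begin{lemma}\label{lem:Xi}
Put $w_0:=1\otimes1$ and $w_\lambda:=1\otimes\lambda-\frac{\lambda}{2\pi i}\otimes2\pi i$ for $\lambda\neq0$. For $n\geq2$ and $\alpha\in\HS^n(X,\Q)$ we have
$$\Xi\Lambda_\FC(\alpha)=\alpha\otimes w_0,\qquad\Xi L_\lambda(\alpha)=\pm\,\alpha\otimes w_\lambda,$$
where the sign does not depend on $(X,\FC)$ or $\alpha$.
\end{lemma}

\begin{proof}
By naturality we may assume that $\FC=C_X$, and then that $X$ is a finite polyhedron. On finite polyhedra, any natural additive map $\HS^n(-,\Q)\to\HS^n(-,W)$ is multiplication by an element of $W$. Indeed, restriction to the $n$-skeleton is injective, and there every integral class is pulled back from $S^n$. So it suffices to treat the top class of the torus $(S^1)^n$.

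First consider $S^1=[0,1]/(0\sim1)$, with generator $\iota\in\HS^1(S^1,\Z)$. Choose a continuous function $f:[0,1]\to\R_{>0}$ equal to $1$ near $0$ and to $e^\lambda$ near $1$. It defines a global section $\bar f$ of $\QC$ with $\delta\bar f=\pm\,\iota\otimes e^\lambda$. The substitution $z=f$ embeds
$$B:=\{b\in\R[z,z^{-1}]:b(1)=b(e^\lambda)\}$$
in $C(S^1)$. The variety $T$ is $\CC^\times$ with the points $1$ and $e^\lambda$ glued to a node. In formal coordinates at the node, where the curve is $xy=0$, one sees that $\Omega^1_B\to\Omega^1_{\R[z,z^{-1}]}$ is surjective, and that $d$ maps its kernel $\R\,x\,dy$ onto $\Omega^2_B=\R\,dx\wedge dy$. So $dz/(e^\lambda-1)$ and $dz/z$ lift to closed forms $\eta_0,\eta_1\in\Omega^1_B$.

Let $\epsilon_0,\epsilon_1$ be the basis of $\HS^1(T,\Q)$ dual to the real segment from $1$ to $e^\lambda$ and a small circle around $0$. Then $\Gamma^*\epsilon_0=\iota$. By (P2),
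$$\Psi^\circ[\eta_0]=\epsilon_0,\qquad\Psi^\circ[\eta_1]=\lambda\epsilon_0+2\pi i\,\epsilon_1.$$
In $\HS^1(T,\CC)=\HS^1(\CC^\times,\{1,e^\lambda\};\CC)$, the first class spans the weight zero part $I^{0,0}$. The second is the class of the logarithmic form $dz/z$, and it spans $F^1=I^{1,1}$. Hence $p(\epsilon_0)=\epsilon_0$ and $p(\epsilon_1)=-\frac\lambda{2\pi i}\epsilon_0$, which gives
$$\Xi[\eta_0]=\iota\otimes w_0,\qquad\Xi[\eta_1]=\iota\otimes w_\lambda.$$

As sections of $\Omega^1_\FC$, the forms $\eta_0,\eta_1$ vanish near the base point, and away from it they equal $df/(e^\lambda-1)$ and $df/f$. So $\eta_1=d\log\bar f$, and $\eta_0$ is locally exact. By (P3) and the hypercohomology spectral sequence, the locally exact classes of degree $1$ form the image of $\Lambda$. As $\eta_0$ has period $1$, we get $[\eta_0]=\Lambda(\iota)$.

On the torus, let $\iota_k$ be the pullback of $\iota$ under the projection $\mathrm{pr}_k$. The maps $\delta$ and $d\log$ commute, up to sign, with multiplication by integral classes. Therefore
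$$L_\lambda(\iota_1\cdots\iota_n)=\pm\,\Lambda(\iota_1)\cdots\Lambda(\iota_{n-1})\cdot\mathrm{pr}_n^*[\eta_1].$$
Both formulas now follow, because $\Lambda$ and $\Xi$ are multiplicative.
\end{proof}

\subsection{The number of natural summands}

\begin{theorem}\label{thm:copies}
Consider soft function algebras $A$ with bounded inversion on compact Hausdorff spaces $X$. For $n\geq2$ there is a natural decomposition
$$\HS^n(\Om_A)\cong\Big(\bigoplus_{J}\HS^n(X)\Big)\oplus V',\qquad|J|=2^{\aleph_0},$$
in which one of the copies is the image of $\Lambda$. No natural decomposition has more than $2^{\aleph_0}$ copies, and for $n\leq1$ none has more than one.
\end{theorem}

\begin{proof}
Let $J$ consist of $0$ and a basis of $\R$ over $\Q$. The number $1$ and the purely imaginary numbers $\lambda/2\pi i$, $\lambda\in J\setminus\{0\}$, are linearly independent over $\Q$. So the elements $w_\lambda$, $\lambda\in J$, are linearly independent over $\R$. Choose an $\R$-linear projection of $W$ onto their span. The maps $\Lambda$ and $\pm L_\lambda$, extended $\R$-linearly, give a natural map $\bigoplus_J\HS^n(X)\to\HS^n(\Om_A)$. By Lemma~\ref{lem:Xi}, the map $\Xi$ followed by the projection is a natural left inverse.

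The first upper bound holds because $\Om_{C(S^n)}$ has cardinality $2^{\aleph_0}$. For $n=0$ take $X$ to be a point. For $n=1$ take $A=C(S^1)$. By naturality, a class in any of the copies vanishes on every closed arc. So it is locally exact, and it lies in the one-dimensional image of $\Lambda$.
\end{proof}

\section{Can the main theorem be sharpened?}\label{sec:sharp}

All the counterexamples below are algebras of rational functions on compact sets $X\subset\R^m$ with non-empty interior. By Grothendieck's comparison theorem \cite{Gr},
\begin{equation}\label{eq:groth}
\HS^*(\Om_{\RC(X)})\otimes\CC=\varinjlim_q\HS^*(U_q,\CC),\qquad U_q:=\{q\neq0\}\subset\CC^m,
\end{equation}
where $q$ runs through the real polynomials without zeros on $X$.

\begin{proposition}\label{prp:sharp}
In Theorem~\ref{thm:main}:
\begin{enumerate}
\item the map $\Psi_A$ need not be surjective in degree $0$;
\item there is no natural section in degree $1$ or in degree $2$;
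\item for some $A$ there is no multiplicative section over $\HS^{>0}(X_A)$, natural or not;
\item in no degree $n\geq1$ can bounded inversion be weakened to the invertibility of all elements $1+\sum a_i^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $X=[0,1]\cup[2,3]$ we have $\HS^0(\Om_{\RC(X)})=\R$ and $\HS^0(X)=\R^2$.

(2) Let $U'\subset U\subset\CC^m$ be non-empty Zariski open sets. The cohomology of $U$ with supports in $U\setminus U'$ vanishes in degree $1$. In degree $2$ it is spanned by classes of hypersurfaces, whose images in $\HS^2(U,\CC)$ come from $\HS^2(\CC^m,\CC)=0$. So $\HS^n(U,\CC)\to\HS^n(U',\CC)$ is injective for $n=1,2$.

Take $X=\{1\leq|x|\leq2\}\subset\R^{n+1}$ and a closed ball $D\subset X$. By \eqref{eq:groth}, the map $\HS^n(\Om_{\RC(X)})\to\HS^n(\Om_{\RC(D)})$ is injective. Since $\HS^n(D)=0$, a natural section would send $\HS^n(X)=\R$ into its kernel, which is impossible.

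(3) Let $X\subset\R^3$ be a closed tubular neighbourhood of a surface of genus $2$, and let $A=\RC(X)$. Choose non-zero classes $a,b,c\in\HS^1(X)$ with $ac=bc=0$ and $ab\neq0$. Suppose $\sigma$ is a multiplicative section. The space $\HS^1(U_q,\CC)$ is spanned by the forms $dh/h$ with $h$ dividing $q$. So $\sigma(a),\sigma(b),\sigma(c)$ are represented by linear combinations $\alpha,\beta,\gamma$ of such forms, and $\gamma\neq0$. For a suitable $q$, the forms $\alpha\wedge\gamma$ and $\beta\wedge\gamma$ are exact on $U_q$. They have logarithmic poles on a normal crossings compactification, and such forms inject into cohomology \cite[3.2.13, 3.2.14]{De}. Hence both are zero. So $\alpha$ and $\beta$ are multiples of $\gamma$ by rational functions, and $\alpha\wedge\beta=0$. This contradicts $\sigma(ab)\neq0$.

(4) Take $X=\{1\leq|x|\leq2\}\subset\R^{n+1}$ and let $A$ be the restriction of $\RC(\R^{n+1})$ to $X$. All elements $1+\sum a_i^2$ are invertible and $X_A=X$. But in degree $n$ the map $\Psi_A$ factors through $\HS^n(\R^{n+1})=0$.
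\end{proof}

\end{document}
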